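\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\db}{\bar{\partial}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Supersymmetric anti-de Sitter four-manifolds with static boundary]{Supersymmetric anti-de Sitter four-manifolds with static conformal boundary and the uniqueness of their black holes}
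\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the supersymmetric solutions of minimal gauged four-dimensional supergravity whose conformal boundary is the static cylinder over an arbitrary closed Riemannian surface $(X,\sigma)$. We assume that the Dirac current is time-like and restricts to the time translation of the boundary. We allow any interior topology and any finite number of degenerate horizons, and we assume no further symmetry. We prove that every such solution is static and that the genus of $X$ governs a trichotomy. In genus zero there is no solution. In genus one every solution is a horizonless solid torus, determined by $\sigma$ and a primitive cohomology class. In higher genus there is exactly one solution for every $\sigma$. It is a black hole whose horizon is connected and carries the hyperbolic metric that uniformizes $\sigma$. In particular, we obtain a uniqueness theorem for the supersymmetric magnetic black hole in AdS$_4$. We also show that, unless the uniformizing metric has a Laplace eigenvalue of the form $2(n^2-1)$ with $n\geq 2$, the horizon is smooth only when $\sigma$ has constant curvature.
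\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}


\subsection*{Motivation and context}

Murcia and Shahbazi \cite{MS} studied Lorentzian four-manifolds carrying a real Killing spinor, as part of a program on the global geometry and topology of supersymmetric solutions of supergravity. Among the questions they raise are the existence of horizons, the possible conformal boundaries, and the role of the spectral theory of hyperbolic surfaces. For a real Killing spinor the Dirac current is null, and on an Einstein manifold it generates no horizon with compact sections (Remark \ref{rem:Kundt}). Supersymmetric black holes appear once the spinor is charged under a Maxwell field, that is, in \emph{minimal gauged supergravity}. The basic global question in this theory, and the one posed by the AdS/CFT correspondence, is to determine all supersymmetric solutions with a given conformal boundary.

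The local theory is known \cite{CK,CCKM} and reduces to a coupled non-linear elliptic system in three variables. When the cosmological constant vanishes this system becomes the Laplace equation, and the global problem has been solved. Chru\'sciel, Reall and Tod \cite{CRT} proved that asymptotically flat supersymmetric black holes with time-like Dirac current belong to the Majumdar--Papapetrou family. Hirsch and Zhang \cite{HZ} have recently obtained the corresponding rigidity theorem with no assumption on the Dirac current. With a negative cosmological constant the near-horizon geometries are classified \cite{CKL,KL}. However, the global uniqueness theorems for supersymmetric black holes that we know of, such as the five-dimensional results of \cite{LNO,LO}, assume a large isometry group.

In this article we consider the conformal boundaries $(\R\times X,-\dd t^2+\sigma)$, where $(X,\sigma)$ is any closed Riemannian surface. This is the setting of the topological twist. Three families of examples are known when $\sigma$ has constant curvature. On the sphere there is the nakedly singular monopole of Romans \cite{Romans}. On flat tori there are the solitons of Anabal\'on and Ross \cite{AR}. If $\sigma_0$ has curvature $-1$, there is the magnetic black hole of Caldarelli and Klemm \cite{CK99}:
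\begin{equation}
\label{eq:CKhole}
g=-\Big(\varrho-\frac{1}{2\varrho}\Big)^2\dd t^2+\Big(\varrho-\frac{1}{2\varrho}\Big)^{-2}\dd\varrho^2+\varrho^2\sigma_0\, ,\qquad F=\pm\frac12\,\nu_{\sigma_0}\, ,\qquad \varrho>\frac{1}{\sqrt2}\, ,
\end{equation}
where $\nu_{\sigma_0}$ is the area form. Its entropy is reproduced by the topologically twisted index of the dual field theory \cite{ABCMZ}. It is therefore important to know whether the same boundary also encloses rotating, multi-centered or horizonless supersymmetric solutions.

Within a static ansatz, Anderson, Beem, Bobev and Rastelli \cite{ABBR} discovered that supersymmetric radial flows in five and seven dimensions uniformize an arbitrary boundary metric, and they proved a global existence theorem. Bobev, Gautason and Parmentier \cite{BGP} found the same mechanism for static AdS$_4$ black holes. The uniformization phenomenon is due to these authors. Our main contribution is to show, without any ansatz, that there are no other solutions.


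\subsection*{Main results}

A \emph{supersymmetric filling} of $(X,\sigma)$ is a supersymmetric solution on $\R\times\Sigma$ whose Dirac current $K=\partial_t$ is time-like, where the three-manifold $\Sigma$ is the union of a compact set, a conformally compact end with boundary metric $-\dd t^2+\sigma$, and finitely many \emph{throats}. A throat is an end asymptotic to a near-horizon geometry. Every smooth horizon with compact sections gives a throat. The precise definitions are in Section \ref{sec:fillings}. We assume nothing on the topology of $\Sigma$, on the number, topology or rotation of the horizons, or on the charges.

\begin{theorem}
\label{thm:main}
Let $(X,\sigma)$ be a closed, connected and oriented Riemannian surface of genus $\mathbf{g}$. Every supersymmetric filling of $(X,\sigma)$ is static and purely magnetic. Furthermore:
\begin{enumerate}
\item If $\mathbf{g}=0$, there is no supersymmetric filling.
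\item If $\mathbf{g}=1$, every filling is an open solid torus without throats. It is determined up to isomorphism by $\sigma$ and a primitive class in $H^1(X,\Z)$. If $\sigma$ is flat, the fillings are exactly the Anabal\'on--Ross solitons.
\item If $\mathbf{g}\geq2$, there is exactly one filling up to isomorphism. It has a single throat, whose horizon is $X$ with the metric of curvature $-2$ conformal to $\sigma$. In particular the horizon has area $2\pi(\mathbf{g}-1)$.
\end{enumerate}
In the last case, write $\sigma=e^{2\Phi_0}\sigma_0$ with $\sigma_0$ of curvature $-1$. Then:
\begin{equation}
\label{eq:mainmetric}
g=\frac{1}{s^2}\Big(-U^{-2}\dd t^2+U^2\big(\dd s^2+e^{2\Phi}\sigma_0\big)\Big)\, ,\qquad U=1-\frac{s}{2}\,\Phi_s\, ,
\end{equation}
where $\Phi$ is the unique smooth function on $[0,\infty)\times X$ satisfying:
\begin{equation}
\label{eq:mainPDE}
\Delta_{\sigma_0}\Phi+1+e^{2\Phi}\Big(\Phi_{ss}+\frac12\Phi_s^2\Big)=0\, ,\qquad \Phi\vert_{s=0}=\Phi_0\, ,\qquad \lim_{s\to\infty}\sup_X\big\vert\Phi-\log(\sqrt2\,s)\big\vert=0\, .
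\end{equation}
\end{theorem}

\begin{corollary}
\label{cor:unique}
The black hole \eqref{eq:CKhole} is the only supersymmetric filling of a closed hyperbolic surface $(X,\sigma_0)$.
\end{corollary}

\noindent
Linear perturbations of extremal anti-de Sitter horizons typically have non-integer exponents \cite{BGP,HKS}, which is why we work with throats. For the black holes of Theorem \ref{thm:main} we prove the following non-linear statement, in which the spectrum of a hyperbolic surface controls the regularity of the horizon.

\begin{theorem}
\label{thm:smooth}
Let $\mathbf{g}\geq 2$ and suppose that none of the numbers $2(n^2-1)$, $n=2,3,\dots$, is an eigenvalue of $-\Delta_{\sigma_0}$. Then the filling of $(X,\sigma)$ has a smooth horizon if and only if $\sigma$ has constant curvature.
\end{theorem}

\noindent
The central step is the staticity theorem of Section \ref{sec:static}. The twist of $K$ defines an exact two-form on $\Sigma$, and this form has a sign on the locus where the scalar bilinear of the spinor is real and positive. We deduce that the electric potential either vanishes identically or has no zeros, and Gauss's law excludes the second case. The use of the exactness of the twist as an obstruction goes back, for zero cosmological constant, to \cite{CRT,HH}. Once the solution is static, the axial bilinear generates a transversely conformal and contracting flow, which determines the topology of $\Sigma$. In Section \ref{sec:classification} we solve the remaining scalar equation. Its zeroth-order term has no sign, so we prove uniqueness by the sliding method \cite{BN}, using the projective symmetry found in \cite{CCKM}.


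\subsection*{Future directions of research}

Three questions remain open. First, we assume that $K$ is time-like outside the horizons, as in \cite[Theorem 1.1]{CRT}, and we do not know whether this can be dropped. Second, in genus one we prove uniqueness for every $\sigma$ but existence only for flat $\sigma$. Third, the cylinder over the round sphere also admits rotating Dirac currents. These lead to the supersymmetric Kerr--Newman--AdS black holes \cite{KP}, which Theorem \ref{thm:main} does not cover. In genus at least two there is no such alternative, see Remark \ref{rem:boundaryK}.


\section{Four-dimensional supersymmetric fillings}
\label{sec:fillings}

In this section we recall the local theory, define supersymmetric fillings and describe their ends.


\subsection{General theory}

We use the signature $-+++$ and set the anti-de Sitter radius equal to one.

\begin{definition}
A \emph{supersymmetric solution} $(M,g,F,\varepsilon)$ consists of an oriented and time-oriented Lorentzian four-manifold, a spin$^c$ structure with a connection of local potential $A$ and field strength $F=\dd A$, and a non-zero complex spinor $\varepsilon$, such that:
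\begin{gather*}
\mathrm{Ric}^g_{ab}=-3g_{ab}+2F_{ac}F_b{}^c-\tfrac12 g_{ab}F_{cd}F^{cd}\, ,\qquad \dd\ast_g F=0\, ,\\
\nabla^g_v\varepsilon-iA(v)\,\varepsilon+\tfrac12\, v\cdot\varepsilon+\tfrac{i}{4}F_{ab}\,e^a\cdot e^b\cdot v\cdot\varepsilon=0\, ,\qquad\forall\,\, v\in\mathfrak{X}(M)\, ,
\end{gather*}
where $(e^a)$ is an orthonormal coframe.
\end{definition}

\noindent
When $A=0$, the real and imaginary parts of $\varepsilon$ satisfy the real Killing spinor equation of \cite{MS}. In general, the bilinears of $\varepsilon$ include a nowhere vanishing causal Killing field $K$, called the \emph{Dirac current}, a closed one-form $\eta$, a scalar $f$ and a pseudo-scalar $p$ \cite{CK}. All of them are invariant under $K$, and they satisfy:
\begin{equation*}
-g(K,K)=g(\eta,\eta)=\vert\zeta\vert^2\, ,\qquad \eta(K)=0\, ,\qquad \text{where}\quad\zeta:=p+if\, .
\end{equation*}
Suppose that $M=\R\times\Sigma$ and that $K=\partial_t$ is time-like. We write:
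\begin{equation*}
\zeta=Ne^{i\theta}\, ,\qquad g=-N^2(\dd t+\omega)^2+N^{-2}\gamma\, ,\qquad \Psi=P+iB:=\frac{2}{\bar\zeta}=\frac{2(p+if)}{N^2}\, ,\qquad \beta:=\dd p-\eta\, .
\end{equation*}
Here $N>0$, $\theta$ takes values in $\R/2\pi\Z$, $\omega$ is a globally defined one-form on $\Sigma$, and $\gamma$ is a Riemannian metric on $\Sigma$ for which $\eta$ has unit norm. Unless stated otherwise, metric operations on $\Sigma$ refer to $\gamma$. We will use the following local classification, in which we have fixed the signs of the bilinears conveniently.

\begin{proposition}[\cite{CK,CCKM}]
\label{prop:local}
Every point of $\Sigma$ has coordinates $(z,w)\in\R\times\C$ in which $\eta=\dd z$ and $\gamma=\dd z^2+e^{2\phi}\vert\dd w\vert^2$. Denoting $\partial_z$ by a prime and the flat Laplacian in $w$ by $\Delta_w$, we have:
\begin{equation}
\label{eq:CK}
\phi'=P\, ,\quad \Delta_w\phi+e^{2\phi}\big(P'+\tfrac12P^2-\tfrac32B^2\big)=0\, ,\quad \Delta_w\Psi+e^{2\phi}\big(\Psi''+3\Psi\Psi'+\Psi^3\big)=0\, .
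\end{equation}
For a suitable orientation of $\Sigma$:
\begin{gather}
\label{eq:twist}
\dd\omega=2\ast J\, ,\qquad J:=N^{-2}(\dd\theta+B\eta)=N^{-4}(p\,\dd f-f\,\dd p+2f\eta)\, ,\\
\label{eq:Maxwell}
\ast_gF=\pm(\beta\wedge\dd t+\cG)\, ,\qquad \cG:=N^{-2}\ast\dd f+\beta\wedge\omega\, .
\end{gather}
Conversely, every solution of these equations defines locally a supersymmetric solution.
\end{proposition}

\noindent
In particular, $\iota_KF=\pm\dd f$, $\iota_K\ast_gF=\pm\beta$, the two-form $\cG$ is closed, and:
\begin{equation}
\label{eq:umbilic}
\nabla\eta=P\,(\gamma-\eta\otimes\eta)\, .
\end{equation}
The equations are invariant under \emph{charge conjugation} $(F,\zeta,\eta)\mapsto(-F,-\zeta,-\eta)$, which preserves $J$ and shifts $\theta$ by $\pi$.


\subsection{Conformal ends and throats}

\begin{definition}
An end $(0,x_0]\times X$ of $\Sigma$ is a \emph{conformal end with boundary} $(X,\sigma)$ if $x^2g$ and $F$ extend smoothly to $\R\times[0,x_0]\times X$, and the extension of $x^2g$ is Lorentzian and induces $-\dd t^2+\sigma$ on $\{x=0\}$.
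\end{definition}

\begin{definition}
\label{def:throat}
An end $(0,r_0]\times H$ of $\Sigma$, with $H$ a closed connected surface, is a \emph{throat} if there is a coordinate $v$, differing from $t$ by a function on the end, with the following property. Let $\Lambda_\delta$ be the map $(v,r)\mapsto(v/\delta,\delta r)$, acting trivially on $H$. Then $\Lambda_\delta^*g$, $\delta^{-1}\Lambda_\delta^*\zeta$ and $\delta^{-1}\Lambda_\delta^*\eta$ converge smoothly on compact subsets of $\{r>0\}$ as $\delta\to0$, and the limit metric is:
\begin{equation}
\label{eq:NH}
-r^2\Gamma\,\dd v^2+2\,\dd v\,(\dd r+rh)+q\, ,
\end{equation}
for a function $\Gamma\not\equiv0$, a one-form $h$ and a Riemannian metric $q$ on $H$. We call $(H,q)$ the \emph{horizon} of the throat.
\end{definition}

\begin{definition}
A \emph{supersymmetric filling} of $(X,\sigma)$ is a supersymmetric solution on $\R\times\Sigma$ with time-like Dirac current $K=\partial_t$, where $\Sigma$ is connected, has no boundary, and is the union of a compact set, a conformal end with boundary $(X,\sigma)$ and a finite, possibly empty, collection of throats. Two fillings are \emph{isomorphic} if they are related by an isometry that preserves $K$, preserves $F$ up to sign, and induces the identity on $X$.
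\end{definition}

\begin{remark}
\label{rem:boundaryK}
If $\mathbf{g}\geq2$, every conformal Killing field $a\,\partial_t+W$ of $-\dd t^2+\sigma$ is a constant multiple of $\partial_t$. Indeed, for each $t$ the field $W$ is conformal on $X$, hence zero, and the remaining equations give $\dd a=0$. In this case the boundary value of $K$ is therefore only a normalization.
\end{remark}

\noindent
We say that an end $(0,r_0]\times H$ has a \emph{smooth horizon} if, in suitable coordinates with $K=\partial_v$, the solution extends smoothly to $r=0$ and $\{r=0\}$ is a null hypersurface generated by $K$.

\begin{lemma}
\label{lemma:smooth}
An end with a smooth horizon is a throat.
\end{lemma}

\begin{proof}
In Gaussian null coordinates $g=-\vert\zeta\vert^2\dd v^2+2\,\dd v\,(\dd r+rh)+q$, where $h$ and $q$ depend smoothly on $r\geq0$. At $r=0$ the function $\zeta$ vanishes. There $\eta$ has zero norm and annihilates $K$, so it is a multiple of $\dd r$. Hence the limits of Definition \ref{def:throat} exist, with $\Gamma=\vert\partial_r\zeta\vert^2$ evaluated at $r=0$. It remains to show that $\Gamma\not\equiv0$.

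Write locally $\varepsilon=\varepsilon_1+i\varepsilon_2$ with $\varepsilon_j$ real. The one-form and two-form bilinears of $\varepsilon_j$ are $u_j$ and $u_j\wedge l_j$, with $u_j$ null and $l_j$ a unit one-form orthogonal to $u_j$, see \cite[Section 2.1]{MS}. We have $K^\flat=u_1+u_2$, and the Killing spinor equation gives $\dd K^\flat=\pm2(u_1\wedge l_1+u_2\wedge l_2)$ up to terms linear in $f$ and $p$ \cite{CK}. At $r=0$ the field $K$ is null, so $u_j=c_jK^\flat$ with $c_j\geq0$ and $c_1+c_2=1$. Since $K^\flat=\dd r$ and $\dd K^\flat=\dd r\wedge h$ there, we obtain $\vert h\vert_q\leq2$. On a degenerate horizon the Einstein equations imply \cite{KLreview}:
\begin{equation*}
\Gamma=3+E_H^2+B_H^2-\tfrac12\vert h\vert_q^2+\tfrac12\,\mathrm{div}_qh\, ,
\end{equation*}
where $E_H$ and $B_H$ are the electric and magnetic flux densities of $H$. Therefore $\int_H\Gamma\,\nu_q>0$.
\end{proof}

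\begin{remark}
\label{rem:Kundt}
The proof that $\Gamma\not\equiv 0$ does not use that $K$ is time-like. A real spinor has $\zeta\equiv0$. Hence the Dirac current of an Einstein supersymmetric Kundt configuration, in the sense of \cite{MS}, generates no horizon with compact sections.
\end{remark}

\noindent
On a conformal end $xN$ is smooth and equals one on the boundary. From now on we take $x=1/N$ as defining function.

\begin{lemma}
\label{lemma:end}
On a conformal end, the metric $\bar\gamma:=x^4\gamma$ and the quantities $\omega$, $f$, $xp$ and $\beta$ extend smoothly to $x=0$. The metric $\bar\gamma$ induces $\sigma$ on $X$, and $\omega$ and $f$ pull back to zero on $X$. The phase $\theta$ tends uniformly to $0$ or to $\pi$. Moreover, $\Delta_{\bar\gamma}f$ is a linear combination of $f$ and its first derivatives, with coefficients that are smooth up to $x=0$.
\end{lemma}

\begin{proof}
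The claims on $\bar\gamma$ and $\omega$ follow from $x^2g=-(\dd t+\omega)^2+\bar\gamma$. The Hodge operator on two-forms is conformally invariant, so both $F$ and $\ast_gF$ extend smoothly. Hence so do $f$ and $\beta$. It follows that $xp=\pm\sqrt{1-x^2f^2}$ is smooth, which also gives the limit of $\theta$. On one-forms we have $\ast=x^{-2}\ast_{\bar\gamma}$. Equations \eqref{eq:twist} and \eqref{eq:Maxwell} thus become:
\begin{equation}
\label{eq:endforms}
\dd\omega=2\ast_{\bar\gamma}\big(x^2p\,\dd f+f\,x^2\dd p-2x^2f\beta\big)\, ,\qquad \cG=\ast_{\bar\gamma}\dd f+\beta\wedge\omega\, .
\end{equation}
The one-form $x^2\dd p$ is smooth and equals $\mp\dd x$ at $x=0$. Pulling back the first equation to $X$ gives $f\vert_X=0$. The last claim follows from $0=\dd\cG=\dd\ast_{\bar\gamma}\dd f-\beta\wedge\dd\omega$.
\end{proof}


\subsection{The near-horizon dichotomy}

The limits in Definition \ref{def:throat} are homogeneous in $r$, and the limit of $\eta$ is closed. We can therefore write them as:
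\begin{equation*}
\zeta=r\zeta_0=r(p_0+if_0)\, ,\qquad \eta=\dd(ru)\, ,\qquad \Gamma=\vert\zeta_0\vert^2\, ,
\end{equation*}
for real functions $p_0$, $f_0$ and $u$ on $H$.

We will use the classification of the near-horizon geometries of the four-dimensional Einstein--Maxwell equations with negative cosmological constant and closed oriented section $H$ \cite{CKL,KaLe,KL}. It states that either $h=0$, or the geometry is that of a rotating extremal Kerr--Newman--AdS horizon. In the second case $H=S^2$, and the complex combination of the magnetic and electric flux densities is $c\,(r_+-iy)^{-2}$. Here $c\in\C$ and $r_+>0$ are constants, and $y=a\cos\vartheta$ is a smooth function with range $[-a,a]$, $a>0$.

\begin{proposition}
\label{prop:dichotomy}
In every throat $\Gamma>0$, and one of the following holds:
\begin{enumerate}
\item The throat is \emph{static}: $h=0$, $u=\pm1$ and $\zeta_0=2u$.
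\item The throat is \emph{rotating}: $f_0$ is nowhere zero.
\end{enumerate}
Furthermore, the flux of $\cG$ through a section of the throat, in the direction of increasing $r$, is $\int_Hf_0\,\nu_q$.
\end{proposition}

\begin{proof}
We work in the limit \eqref{eq:NH}. On the open set $\{\Gamma>0\}$ it satisfies equations \eqref{eq:twist} and \eqref{eq:umbilic}. Set $e=\dd r+rh$ and $m=\dd u-uh$. Then:
\begin{equation*}
\gamma=e\otimes e+r^2\Gamma q\, ,\qquad \omega=-\frac{e}{r^2\Gamma}\, ,\qquad \eta=ue+rm\, ,\qquad u^2+\frac{\vert m\vert_q^2}{\Gamma}=1\, .
\end{equation*}
Orient $H$ so that $e\wedge\nu_q$ is positive. Then $\ast e=r^2\Gamma\nu_q$, and $\ast b=-e\wedge\ast_qb$ for every one-form $b$ on $H$. Using $\dd e=e\wedge h+r\,\dd h$ we find:
\begin{equation*}
\dd\omega=-\frac{1}{r^2\Gamma}\big(e\wedge(\dd\log\Gamma-h)+r\,\dd h\big)\, .
\end{equation*}
Equation \eqref{eq:twist} is therefore equivalent to:
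\begin{equation}
\label{eq:H12}
\dd\log\Gamma-h=2\ast_q\Big(\dd\theta+\frac{2f_0}{\Gamma}m\Big)\, ,\qquad \dd h=-4f_0u\,\nu_q\, .
\end{equation}
The field $\xi=r\partial_r$ satisfies $\mathcal{L}_\xi\gamma=2\gamma$, $\xi^\flat=re$ and $\eta=\dd(\eta(\xi))$. Expanding the last identity by means of \eqref{eq:umbilic} we obtain:
\begin{equation*}
\tfrac12\,\iota_{\eta^\sharp}\dd\xi^\flat=P\,(\xi^\flat-ru\,\eta)\, ,\qquad\text{where}\quad \dd\xi^\flat=2r\,e\wedge h+r^2\dd h\, .
\end{equation*}
The component orthogonal to $e$ reads $u\,(\Gamma h-2f_0\ast_qm+2p_0m)=0$. At a zero of $u$ we have $\dd u=m\neq0$, so the set $\{u\neq0\}$ is dense and the factor $u$ can be removed. Denote by $b^{0,1}$ the $(0,1)$-part of a one-form, so that $\ast_qb^{0,1}=ib^{0,1}$. We have shown that:
\begin{equation}
\label{eq:H3}
m^{0,1}=-\tfrac12\zeta_0\,h^{0,1}\, ,\qquad\text{and hence}\qquad \vert h\vert_q^2=4(1-u^2)\, .
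\end{equation}
Substituting this into the first equation in \eqref{eq:H12} gives:
\begin{equation}
\label{eq:Vekua}
\db\bar\zeta_0=\big(\bar\zeta_0-\tfrac12\zeta_0\big)h^{0,1}\, .
\end{equation}
This equation holds on the closure of $\{\zeta_0\neq0\}$ by continuity, and it holds trivially elsewhere. By the similarity principle \cite{Vekua}, the zeros of $\bar\zeta_0\not\equiv0$ are isolated and have positive index. The indices of a complex function on a closed oriented surface add up to zero. Hence $\Gamma>0$, and all the previous equations hold on the whole of $H$.

Set $\cE:=\bar\zeta_0-u$. Equations \eqref{eq:H3} and \eqref{eq:Vekua} give:
\begin{equation}
\label{eq:H4}
\db\cE=\cE\,h^{0,1}\, ,\qquad \db u=\tfrac12(u-\bar\cE)\,h^{0,1}\, .
\end{equation}
Writing $D=\dd-h$, the first of these equations says that $D\Re\cE=\ast_qDf_0$. Since $\beta=\dd(r\Re\cE)$, we obtain:
\begin{equation*}
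\cG=f_0\,\nu_q+\frac{1}{r\Gamma}\,e\wedge\big(D\Re\cE-\ast_qDf_0\big)=f_0\,\nu_q\, .
\end{equation*}
The original two-form $\cG$ is closed and its pull-backs by $\Lambda_\delta$ converge to this limit. This proves the statement about the flux. It also shows that in the limit $\ast_gF=\pm(\dd(r\Re\cE)\wedge\dd v+f_0\nu_q)$. Thus the limit is a smooth Einstein--Maxwell near-horizon geometry with complex flux density $\cE$.

Suppose that $h=0$. Then $u=\pm1$ by \eqref{eq:H3} and $f_0=0$ by \eqref{eq:H12}. Equation \eqref{eq:umbilic} on the cone $\dd r^2+r^2\Gamma q$ gives $P=u/r$, that is, $\zeta_0=2u$.

Suppose now that $h\not\equiv0$, so that $\cE=cZ^{-2}$ with $Z=r_+-iy$. If $c=0$, then $u=\zeta_0$ has no zeros and $\dd u=uh/2$. By \eqref{eq:H3} we get $\vert u\vert=1$ at both extrema of $u$, hence everywhere, and so $h\equiv0$. Therefore $c\neq0$, and \eqref{eq:H4} gives $h^{0,1}=-2\db Z/Z$. Using \eqref{eq:H3}, \eqref{eq:H4} and $\db\bar Z=-\db Z$ we find:
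\begin{equation}
\label{eq:H5}
\vert\dd y\vert_q^2=\vert Z\vert^2(1-u^2)\, ,\qquad \db\big(uZ-\bar c/\bar Z\big)=0\, .
\end{equation}
Hence $u\vert Z\vert^2=\bar c+C\bar Z$ for a constant $C$. Since $u$ is real, it follows that:
\begin{equation*}
u=\frac{\Re c-(y/r_+)\Im c}{r_+^2+y^2}\, .
\end{equation*}
By \eqref{eq:H5} we have $\vert u\vert\leq1$, with equality at $y=\pm a$. Equality at both values forces $\Re c\,\Im c=0$. If $\Im c=0$ then $\vert u\vert>1$ at $y=0$, so in fact $\Re c=0$. The function $\vert y\vert/(r_+^2+y^2)$ must then attain its maximum over $[-a,a]$ at the end points, whence $a\leq r_+$. If $a=r_+$, then $1-u^2$ has a double zero at $y=a$. In that case \eqref{eq:H5} gives $\vert\dd y\vert_q\leq C'(a-y)$, which forces $y\equiv a$. Therefore $a<r_+$, and:
\begin{equation*}
f_0=-\Im\cE=-\Im c\;\frac{r_+^2-y^2}{\vert Z\vert^4}
\end{equation*}
is nowhere zero.
\end{proof}


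\section{Staticity and topology of supersymmetric fillings}
\label{sec:static}

Throughout this section we fix a supersymmetric filling of $(X,\sigma)$.


\subsection{Staticity}

We begin by recording the asymptotics of a static throat with $u=1$. Since $\delta^{-1}\Lambda_\delta^*\eta\to\dd r$, the periods of $\eta$ on the throat vanish, and $\eta=\dd z$ for a function with $z/r\to1$. For small $z$ the level sets $H_z$ are compact sections of the throat. As $z\to0$ we have, uniformly:
\begin{equation}
\label{eq:throatasymp}
\theta\to0\, ,\quad \frac{N}{z}\to2\, ,\quad \frac{zN'}{N}\to1\, ,\quad zP\to1\, ,\quad z^2P'\to-1\, ,\quad \int_{H_z}N^{-2}\dd A\to\int_H\nu_q\, ,
\end{equation}
where the prime is the derivative along $\eta^\sharp$ and $\dd A$ is the area element induced by $\gamma$.

\begin{lemma}
\label{lemma:nodal}
If $\theta=0$ at some point of $\Sigma$, then $\theta\equiv0$.
\end{lemma}

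\begin{proof}
By Lemma \ref{lemma:end} and Proposition \ref{prop:dichotomy}, on each end either $\theta\to0$ uniformly, or $\theta$ eventually stays away from $0$. Let $\mathcal{U}$ be the union of the ends of the first kind, taken so far out that $\vert\theta\vert<\pi/2$ on $\mathcal{U}$. These are the static throats with $u=1$ and possibly the conformal end.

For small $\epsilon>0$, let $G_\epsilon$ be a smooth even function on $\R/2\pi\Z$, supported in $(-\epsilon,\epsilon)$, with $0\leq G_\epsilon\leq 2/\epsilon$ and total integral $2$. Let $S_\epsilon$ be its odd primitive on $(-\pi,\pi)$. The one-form $G_\epsilon(\theta)\dd\theta$ is closed on $\Sigma$, equals $\dd S_\epsilon(\theta)$ on $\mathcal{U}$, and vanishes far out on the other ends. Let $0\leq\chi\leq1$ be a compactly supported Lipschitz function that equals one on a sufficiently large compact set. Applying Stokes' theorem twice:
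\begin{equation*}
\int_\Sigma\chi\,G_\epsilon(\theta)\,\dd\theta\wedge\dd\omega=\int_{\mathcal{U}}\dd\chi\wedge\dd S_\epsilon(\theta)\wedge\omega=-\int_{\mathcal{U}}S_\epsilon(\theta)\,\dd\chi\wedge\dd\omega\, .
\end{equation*}
We insert \eqref{eq:twist} and let $\epsilon\to0$. Since $B=2\sin\theta/N$, the function $G_\epsilon(\theta)B$ is locally bounded uniformly in $\epsilon$ and tends pointwise to zero. Therefore:
\begin{equation}
\label{eq:Kato}
\lim_{\epsilon\to0}\int_\Sigma\chi\,G_\epsilon(\theta)N^{-2}\vert\dd\theta\vert^2=-\int_{\mathcal{U}}\sgn(\theta)\,\langle J,\dd\chi\rangle\, .
\end{equation}
We claim that the right-hand side can be made smaller than any positive number, while keeping $\chi=1$ on any prescribed compact set.

On the conformal end, take $\chi$ to be a monotone function of $x$ that varies only on $[\delta,2\delta]$. The absolute value of its contribution is at most $\sup_{c\leq2\delta}\int_{\{x=c\}}\vert\dd\omega\vert$, where $\dd\omega$ is pulled back to the level set. This tends to zero with $\delta$, because $\omega$ is smooth up to the boundary and pulls back to zero there.

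On a static throat contained in $\mathcal{U}$, define:
\begin{equation*}
I(z)=\int_{H_z}\vert\theta\vert\,N^{-2}\dd A\, ,\qquad j(z)=\int_{H_z}\sgn(\theta)\langle J,\eta\rangle\,\dd A=\int_{H_z}\big(\vert\theta\vert'+\vert B\vert\big)N^{-2}\dd A\, .
\end{equation*}
The logarithmic derivative of $N^{-2}\dd A$ along $\eta^\sharp$ is $2P-2N'/N$, which is $o(1/z)$ by \eqref{eq:throatasymp}. On the other hand, $\vert B\vert\geq\vert\theta\vert/(2z)$ for small $z$. Hence $j\geq I'$ for almost every small $z$. Let $\chi$ increase linearly in $z$, from $0$ at $z_1$ to $1$ at $z_2$. The contribution of the throat to \eqref{eq:Kato} is then:
\begin{equation*}
-\frac{1}{z_2-z_1}\int_{z_1}^{z_2}j\,\dd z\leq\frac{I(z_1)-I(z_2)}{z_2-z_1}\leq\frac{I(z_1)}{z_2-z_1}\, .
\end{equation*}
For fixed $z_2$, the last expression tends to zero with $z_1$ by \eqref{eq:throatasymp}. This proves the claim.

It follows that $G_\epsilon(\theta)\vert\dd\theta\vert^2\to0$ in $L^1_{\mathrm{loc}}(\Sigma)$. Since $J$ is divergence free, on the open set $\{\vert\theta\vert<\pi/2\}$ we get $\mathrm{div}(S_\epsilon(\theta)J)=G_\epsilon(\theta)\langle J,\dd\theta\rangle\to0$ in $L^1_{\mathrm{loc}}$. Thus $\vert\theta\vert$ is a non-negative weak solution of:
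\begin{equation*}
\mathrm{div}\Big(N^{-2}\big(\dd\vert\theta\vert+\tfrac{B}{\theta}\,\vert\theta\vert\,\eta\big)\Big)=0\, ,
\end{equation*}
where $B/\theta$ is smooth. By the Harnack inequality \cite[Theorem 8.20]{GT}, the set $\{\theta=0\}$ is open. It is also closed, and $\Sigma$ is connected.
\end{proof}

\begin{theorem}
\label{thm:static}
Every supersymmetric filling has $f\equiv0$ and $\dd\omega=0$, and all its throats are static.
\end{theorem}

\begin{proof}
If $f$ vanishes at a point, then $\theta\in\{0,\pi\}$ there. Lemma \ref{lemma:nodal}, applied after charge conjugation if necessary, gives $f\equiv0$.

Otherwise we may assume that $f>0$ on $\Sigma$. Then $f_0\geq0$ in every throat. By Lemma \ref{lemma:end}, the function $f$ vanishes on $X$ and satisfies a homogeneous linear elliptic equation with smooth coefficients up to $X$. The Hopf lemma gives $\partial_nf<0$ on $X$, where $n$ is the outward unit normal for $\bar\gamma$. We now integrate $\dd\cG=0$ over $\Sigma$, using \eqref{eq:endforms} and Proposition \ref{prop:dichotomy}:
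\begin{equation*}
0>\int_X\partial_nf\,\nu_\sigma=\sum_{\text{throats}}\int_Hf_0\,\nu_q\geq0\, .
\end{equation*}
This is a contradiction, so $f\equiv0$. The remaining statements follow from \eqref{eq:twist} and Proposition \ref{prop:dichotomy}.
\end{proof}

\noindent
After charge conjugation we may and will assume that $\zeta=N>0$. Then $P=2/N>0$, $\beta=\dd N-\eta$, and every throat has $u=1$. The last equation in \eqref{eq:CK} becomes the $z$-derivative of the second one, so the system reduces to:
\begin{equation}
\label{eq:staticPDE}
\kappa=\phi''+\tfrac12\phi'^2\, ,\qquad N=\frac{2}{\phi'}\, ,
\end{equation}
where $\kappa=-e^{-2\phi}\Delta_w\phi$ is the Gauss curvature of the leaves of $\ker\eta$. Note that $\phi''+\frac12\phi'^2=2e^{-\phi/2}(e^{\phi/2})''$. It follows that the first equation in \eqref{eq:staticPDE} is invariant under translations of $z$ and under the substitutions:
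\begin{equation}
\label{eq:symmetries}
\phi(z)\longmapsto\phi(\lambda z)-\log\lambda\quad(\lambda>0)\, ,\qquad\qquad \phi(z)\longmapsto\Phi(s):=\phi(1/s)+2\log s\, .
\end{equation}
These are instances of the projective symmetry of \cite{CCKM}.


\subsection{Topology}

Let $\Fl_\tau$ denote the flow of $\eta^\sharp$. It preserves $\eta$. By \eqref{eq:umbilic}, it maps leaves of $\ker\eta$ conformally to leaves, expanding lengths at the rate $P>0$. On the conformal end:
\begin{equation*}
\eta^\sharp=-x^2\,(\dd x+x^2\beta)^{\sharp_{\bar\gamma}}\, .
\end{equation*}
Hence the orbits near infinity reach $X$ transversally and are in bijection with the points of $X$. If $z$ is a primitive of $\eta$ near a point of $X$, then $N-z$ is smooth up to the boundary. Therefore $s=1/z$ is a local defining function, and $s^4\gamma=\dd s^2+e^{2\Phi}\vert\dd w\vert^2$. In particular:
\begin{equation}
\label{eq:boundaryvalue}
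\Phi\ \text{is smooth up to}\ s=0\, ,\qquad e^{2\Phi}\vert\dd w\vert^2\,\big\vert_{s=0}=\sigma\, .
\end{equation}

\begin{proposition}
\label{prop:throatcase}
If the filling has a throat, then it has exactly one and $\mathbf{g}\geq2$. Moreover, $\Sigma=(0,\infty)\times X$ and $\gamma=\dd z^2+e^{2\phi}\sigma_0$, where $\Phi(s)=\phi(1/s)+2\log s$ solves \eqref{eq:mainPDE}.
\end{proposition}

\begin{proof}
Fix a level set $H_{z_1}$ deep in a throat. The field $\eta^\sharp$ points out of every throat, and $\gamma$ is complete on the conformal end. Hence the flow exists for all positive times, and no orbit re-enters a throat. The map:
\begin{equation*}
(0,\infty)\times H_{z_1}\to\Sigma\, ,\qquad (z,y)\mapsto\Fl_{z-z_1}(y)\, ,
\end{equation*}
is therefore an injective local diffeomorphism. Its image is open, and it is a union of complete leaves as well as a union of maximal orbits. Every leaf that passes close enough to a point meets the orbit of that point, so the image is also closed. Thus the map is a diffeomorphism. In particular $\Sigma$ has two ends, and by \eqref{eq:boundaryvalue} the flow identifies every leaf conformally with $(X,\sigma)$.

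By \eqref{eq:throatasymp} and \eqref{eq:staticPDE}, $z^2\kappa\to-\frac12$ uniformly as $z\to0$. Hence $\mathbf{g}\geq2$ by the Gauss--Bonnet theorem. Write the metric of the leaves as $e^{2\phi}\sigma_0$, so that $\Delta_{\sigma_0}\phi+1=-\kappa e^{2\phi}$. Evaluating this identity at the maximum and the minimum of $\phi$ on each leaf shows that $e^{\phi}/z\to\sqrt2$ uniformly. Together with \eqref{eq:staticPDE}, \eqref{eq:symmetries} and \eqref{eq:boundaryvalue}, this gives \eqref{eq:mainPDE}.
\end{proof}

\begin{proposition}
\label{prop:solitoncase}
If the filling has no throats, then there are $L>0$ and $\mu\in\C$, with $0<\vert\mu\vert<1$, such that:
\begin{equation*}
\Sigma=(\R\times\C)\big/\big((z,w)\sim(z+L,\mu w)\big)\, ,\qquad \eta=\dd z\, ,\qquad \gamma=\dd z^2+e^{2\phi}\vert\dd w\vert^2\, .
\end{equation*}
The flow identifies $X$ conformally with $\C^*/\mu^{\Z}$. In particular $\mathbf{g}=1$.
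\end{proposition}

\begin{proof}
The metric $\gamma$ is complete, so the flow is complete. For large $R$ the set $\Sigma_R=\{N\leq R\}$ is compact, every backward orbit enters it, and $\Fl_{-\tau}$ maps it into its interior for $\tau>0$. Inside $\Sigma_R$, the map $\Fl_{-\tau}$ multiplies lengths along the leaves by at most $e^{-2\tau/R}$.

Let $y$ be an accumulation point of a backward orbit. Let $\mathbb{D}\subset\Sigma_R$ be a small closed convex disc centered at $y$ in the leaf through $y$. The orbit crosses $\mathbb{D}$ at points arbitrarily close to $y$, at arbitrarily distant times. If $T$ is a sufficiently long time between two crossings close to $y$, then $\Fl_{-T}$ is a contraction of $\mathbb{D}$ into itself. Hence every backward orbit converges to a periodic orbit. By the contraction property the basin of each periodic orbit is open. Since $\Sigma$ is connected, there is a single periodic orbit $O$, and its basin is $\Sigma$.

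Let $L$ be the period of $O$. Then $\Fl_{-L}$ is a holomorphic contraction of a leaf disc centered at a point of $O$. By Koenigs' linearization theorem it reads $w\mapsto\mu w$ in a suitable holomorphic coordinate. Define $\Pi(z,w)=\Fl_z(w)$ for small $w$, and extend $\Pi$ to $\R\times\C$ by the relation $\Pi(z,w)=\Pi(z+L,\mu w)$. The induced map on the quotient intertwines the flows and is a diffeomorphism near the periodic orbits, which attract every point. Hence it is a global diffeomorphism.

Finally, $O$ attracts the compact set $\Sigma_R$ uniformly, so it is the only orbit contained in $\Sigma_R$. All other orbits reach $X$. They are parametrized by $\C^*/\mu^{\Z}$, and the identification is conformal by \eqref{eq:boundaryvalue}.
\end{proof}

\begin{remark}
\label{rem:omega}
In both cases $H_1(X,\Z)$ surjects onto $H_1(\Sigma,\Z)$. The closed form $\omega$ pulls back to zero on $X$, so it is the differential of a function vanishing on $X$. Redefining $t$ we obtain:
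\begin{equation}
\label{eq:staticsolution}
g=-N^2\dd t^2+N^{-2}\gamma\, ,\qquad \ast_gF=\pm(\dd N-\dd z)\wedge\dd t\, ,\qquad N=2/\phi'\, .
\end{equation}
The filling is therefore globally static and purely magnetic, and $\phi$ determines it up to isomorphism.
\end{remark}


\section{Classification of supersymmetric fillings}
\label{sec:classification}

The difference of two smooth solutions of the first equation in \eqref{eq:staticPDE} satisfies a homogeneous linear elliptic equation with smooth coefficients. When this difference is non-negative, the strong maximum principle and the Hopf lemma apply at its zeros, whatever the sign of the zeroth-order coefficient. We will use this repeatedly.

The differential equation in \eqref{eq:mainPDE} can be written as:
\begin{equation*}
\Delta_{\sigma_0}\Phi+\partial_s(e^{2\Phi}\Phi_s)=\tfrac32e^{2\Phi}\Phi_s^2-1\, .
\end{equation*}
For bounded $\Phi$ it is uniformly elliptic, in divergence form, and of quadratic growth in the gradient. By \cite[Chapter 4]{LU} and Schauder theory, a bound on $\sup\vert\Phi\vert$ gives interior bounds on all derivatives of a smooth solution. These bounds hold up to the boundary when the Dirichlet data are smooth.


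\subsection{Case $\mathbf{g}\geq2$}

For $\lambda>0$ we write $\Phi^\lambda(s)=\Phi(\lambda s)-\log\lambda$. If $\Phi$ solves \eqref{eq:mainPDE}, then $\Phi^\lambda$ solves the same differential equation, and the interior estimates imply that:
\begin{equation}
\label{eq:blowdown}
\Phi^\lambda\to\log(\sqrt2\,s)\quad\text{smoothly on compact subsets of}\ (0,\infty)\times X\ \text{as}\ \lambda\to\infty\, .
\end{equation}

\begin{lemma}
\label{lemma:comparison}
Problem \eqref{eq:mainPDE} has at most one solution, and a solution satisfies $s\Phi_s\leq1$.
\end{lemma}

\begin{proof}
Let $\Phi_1$ and $\Phi_2$ be solutions. We show that $\Phi_2^\lambda\geq\Phi_1$ for all $0<\lambda\leq1$. By \eqref{eq:blowdown} there is $S>0$ such that $\Delta_{\sigma_0}\Phi_1+1>0$ for $s\geq S$.

We first check that the inequality on $[0,S]\times X$ implies the inequality everywhere. The difference $\Phi_2^\lambda-\Phi_1$ tends to zero at infinity. If the implication failed, this difference would have a negative minimum at a point with $s>S$. At that point:
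\begin{equation*}
e^{-2\Phi_2^\lambda}(\Delta_{\sigma_0}\Phi_2^\lambda+1)>e^{-2\Phi_1}(\Delta_{\sigma_0}\Phi_1+1)\, ,\qquad \partial_s^2\Phi_2^\lambda\geq\partial_s^2\Phi_1\, ,\qquad \partial_s\Phi_2^\lambda=\partial_s\Phi_1\, .
\end{equation*}
This is impossible, because both functions satisfy $e^{-2\Phi}(\Delta_{\sigma_0}\Phi+1)+\Phi_{ss}+\frac12\Phi_s^2=0$.

For small $\lambda$ the inequality holds on $[0,S]\times X$, since $-\log\lambda\to\infty$. Let $\lambda_*\leq1$ be the largest number such that it holds for all $\lambda\leq\lambda_*$. If $\lambda_*<1$, then $\Phi_2^{\lambda_*}>\Phi_1$ at $s=0$, and hence everywhere by the strong maximum principle. By compactness of $[0,S]\times X$ the inequality then persists for slightly larger $\lambda$, a contradiction. Thus $\lambda_*=1$.

Exchanging $\Phi_1$ and $\Phi_2$ gives uniqueness. Differentiating $\Phi^\lambda\geq\Phi$ at $\lambda=1$ gives $s\Phi_s\leq1$.
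\end{proof}

\begin{lemma}
\label{lemma:existence}
Problem \eqref{eq:mainPDE} has a solution for every $\Phi_0\in C^\infty(X)$.
\end{lemma}

\begin{proof}
For every constant $c$, the function $\log(\sqrt2\,s+c)$ solves the differential equation wherever it is defined. Hence, for any solution $\Phi$, the strong maximum principle shows that $e^\Phi-\sqrt2\,s$ attains no interior maximum or minimum unless it is constant.

Set $a=\min e^{\Phi_0}$ and $b=\max e^{\Phi_0}$. For $S>0$ and $\tau\in[0,1]$, consider the Dirichlet problem on $[0,S]\times X$ with data:
\begin{equation*}
\Phi\vert_{s=0}=\tau\Phi_0+(1-\tau)\log a\, ,\qquad \Phi\vert_{s=S}=\log(\sqrt2\,S+a)\, .
\end{equation*}
By the previous observation every solution satisfies:
\begin{equation}
\label{eq:barriers}
\sqrt2\,s+a\leq e^\Phi\leq\sqrt2\,s+b\, .
\end{equation}
The solutions are thus bounded in every $C^k$ norm, independently of $\tau$. They are the fixed points of the compact map of $C^{1,\alpha}$ that sends $\psi$ to the solution of:
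\begin{equation*}
\Delta_{\sigma_0}\Phi+e^{2\psi}\Phi_{ss}=-1-\tfrac12e^{2\psi}\psi_s^2
\end{equation*}
with the given data. For $\tau=0$ the only solution is $\log(\sqrt2\,s+a)$. It is non-degenerate, because the linearized equation has the positive solution $(\sqrt2\,s+a)^{-1}$ and therefore has trivial Dirichlet kernel. The Leray--Schauder degree is thus $\pm1$, and there is a solution for $\tau=1$.

The bounds \eqref{eq:barriers} do not depend on $S$. Letting $S\to\infty$, a subsequence converges smoothly on compact sets to a solution on $[0,\infty)\times X$. The limit satisfies \eqref{eq:barriers}, which implies the condition at infinity.
\end{proof}

\begin{proposition}
\label{prop:construction}
The solution of \eqref{eq:mainPDE} defines a supersymmetric filling of $(X,\sigma)$ with metric \eqref{eq:mainmetric} and horizon $(X,\frac12\sigma_0)$.
\end{proposition}

\begin{proof}
Set $\phi(z)=\Phi(1/z)+2\log z$. Then $\phi'=2sU$, and $U\geq\frac12$ by Lemma \ref{lemma:comparison}. Hence $N=1/(sU)$ is positive. By Proposition \ref{prop:local}, the fields \eqref{eq:staticsolution} with $\gamma=\dd z^2+e^{2\phi}\sigma_0$ form locally a supersymmetric solution, whose metric is \eqref{eq:mainmetric}.

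The local Killing spinors patch by the usual topological twist, see \cite{BGP,CK}. In a frame adapted to $(t,z,w)$, the potential $A$ is, up to sign, one half of the connection form of the leaves. The spinor is $\sqrt N$ times a constant eigenvector of the rotations of the $w$-plane. Under a change of the coordinate $w$, the rotation of the frame and the gauge transformation cancel on this spinor.

The function $U$ is smooth and equals one at $s=0$, and $N-z=\Phi_s/(2U)$ is smooth there. Hence $s\to0$ is a conformal end with boundary $(X,\sigma)$. Finally, \eqref{eq:blowdown} shows that $z\to0$ is a throat, with $r=z$, $v=t-1/(4z)$, $\Gamma=4$, $h=0$ and $q=\frac12\sigma_0$.
\end{proof}


\subsection{Case $\mathbf{g}=1$}

In the situation of Proposition \ref{prop:solitoncase}, the class of $\eta/L$ restricts to a primitive class $\mathfrak{a}\in H^1(X,\Z)$. The infinite cyclic cover of $X$ defined by $\mathfrak{a}$ is $\C^*$, and the deck transformation on which $\mathfrak{a}$ takes the value one is $w\mapsto\mu w$. Hence $\sigma$ and $\mathfrak{a}$ determine $\mu$, and they determine the coordinate $w$ up to a constant factor. The period $L$ is not known a priori.

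\begin{proposition}
\label{prop:torus}
Two fillings of a torus $(X,\sigma)$ with the same class $\mathfrak{a}$ are isomorphic.
\end{proposition}

\begin{proof}
The fillings are given by functions $\phi_1$ and $\phi_2$ on $\R\times\C$ satisfying:
\begin{equation*}
\phi_j(z+L_j,\mu w)=\phi_j(z,w)-\log\vert\mu\vert\, .
\end{equation*}
We normalize $w$ so that both fillings induce the same identification of $X$ with $\C^*/\mu^\Z$. By \eqref{eq:boundaryvalue}, for $w\neq0$ the functions $\phi_j-2\log z$ are smooth in $(s,w)$ up to $s=1/z=0$, where they agree. We may assume that $\lambda:=L_2/L_1\geq1$. For $c\in\R$ define:
\begin{equation*}
D_c(z,w)=\phi_2(\lambda(z+c),w)-\log\lambda-\phi_1(z,w)\, .
\end{equation*}
By \eqref{eq:symmetries} this is a difference of two solutions. It descends to the solid torus $\Sigma$ of the first filling and extends smoothly to its boundary, jointly in $c$. Near a boundary point:
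\begin{equation}
\label{eq:Dc}
D_c=\log\lambda+(2c+b(w))\,s+O(s^2)\, ,
\end{equation}
for a smooth function $b$ independent of $c$.

Since $\phi_2'>0$, the function $D_c$ is increasing in $c$. It tends pointwise to $\pm\infty$ as $c\to\pm\infty$. Indeed, $\phi_2'$ is bounded below by a positive constant along every backward orbit and along the periodic orbit, while $\phi_2\sim2\log z$ along the other forward orbits. By monotonicity this convergence is uniform on compact subsets of $\Sigma$. Together with \eqref{eq:Dc}, it shows that $D_c>0$ on $\Sigma$ for large $c$, and that there is a least value $c_*$ for which $D_{c_*}\geq0$.

Suppose that $D_{c_*}\not\equiv0$. Then $D_{c_*}>0$ on $\Sigma$ by the strong maximum principle. If $\lambda>1$, it is also positive on the boundary. If $\lambda=1$, the Hopf lemma in the coordinates $(s,w)$ gives $2c_*+b>0$ at every boundary point. In both cases $D_c\geq0$ for $c$ slightly smaller than $c_*$, a contradiction. Hence $D_{c_*}\equiv0$. It follows that $\lambda=1$ and that $\phi_1$ and $\phi_2$ differ by a translation of $z$.
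\end{proof}

\begin{example}
\label{ex:AR}
The supersymmetric soliton of Anabal\'on and Ross \cite{AR} is given by:
\begin{equation*}
g=N^2(-\dd t^2+\dd y^2)+\frac{\dd N^2}{W}+W\,\dd\psi^2\, ,\qquad W=N^2-\frac{N_0^4}{N^2}\, ,\qquad \eta=\dd N\pm N_0^2\,\dd y\, .
\end{equation*}
Here $N\geq N_0>0$ and $\psi$ has period $\pi/N_0$, which makes the metric smooth at $N=N_0$. The leaves of $\ker\eta$ have curvature $2N_0^4/N^6=P'+\frac12P^2$, in agreement with \eqref{eq:staticPDE}. The quotient by a translation of $(y,\psi)$ with non-zero $y$-component fills a flat torus. By varying $N_0$, the translation and the sign, we obtain every flat torus with every primitive class.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:unique}]
Every filling is static and purely magnetic by Theorem \ref{thm:static} and Remark \ref{rem:omega}. By Propositions \ref{prop:throatcase} and \ref{prop:solitoncase}, either it has one throat and $\mathbf{g}\geq2$, or it has none and $\mathbf{g}=1$. This proves (1). Statement (2) follows from Propositions \ref{prop:solitoncase} and \ref{prop:torus} and Example \ref{ex:AR}. In (3), uniqueness follows from Proposition \ref{prop:throatcase} and Lemma \ref{lemma:comparison}, and existence from Lemma \ref{lemma:existence} and Proposition \ref{prop:construction}. If $\sigma=\sigma_0$, the solution is $e^\Phi=1+\sqrt2\,s$, which gives \eqref{eq:CKhole} with $\varrho=z+1/\sqrt2$.
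\end{proof}


\subsection{Regularity of the horizon}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
If $\sigma$ has constant curvature, the filling is \eqref{eq:CKhole} up to a rescaling of $t$. Its horizon is analytic in Eddington--Finkelstein coordinates.

Conversely, suppose that the horizon is smooth, and use the Gaussian null coordinates of Lemma \ref{lemma:smooth}. Then $\gamma=e\otimes e+N^2q$ with $e=\dd r+rh$. Since the throat is static, we have $h=O(r)$, $N=p=2r+O(r^2)$ and $z=r+O(r^2)$, and all these quantities are smooth up to $r=0$. Thus $\dd z=(\partial_rz)\,e+b$, where $b=O(r^2)$ is a family of one-forms on $H$. It follows that $\eta^\sharp$ extends smoothly and transversally to $r=0$. Moreover $e=O(r^2)$ on the leaves, so $z^{-2}$ times the metric of the leaves also extends smoothly. Consequently:
\begin{equation*}
a:=\phi-\log(\sqrt2\,z)=\Phi-\log(\sqrt2\,s)
\end{equation*}
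is smooth in $(z,w)$ up to $z=0$, where it vanishes. In terms of $\tau=-\log z$, equation \eqref{eq:staticPDE} reads:
\begin{equation}
\label{eq:cylinder}
2a_{\tau\tau}+a_\tau^2+e^{-2a}(\Delta_{\sigma_0}a+1)-1=0\, .
\end{equation}
If $a=a_nz^n+O(z^{n+1})$ with $n\geq1$, this equation gives:
\begin{equation*}
\Delta_{\sigma_0}a_n+2(n^2-1)\,a_n=0\, .
\end{equation*}
In particular $a_1$ is constant. The translation $s\mapsto s+a_1$ preserves the differential equation and the smoothness of $a$, and it removes the coefficient $a_1$. After this translation, the spectral hypothesis shows inductively that $a$ vanishes to infinite order at $z=0$.

We conclude with the convexity argument of Agmon and Nirenberg \cite{AN}. Let $T=(1-\frac12\Delta_{\sigma_0})^{1/2}\geq1$, and consider $Y=(a_\tau,Ta)\in L^2(X)\oplus L^2(X)$. For large $\tau$, equation \eqref{eq:cylinder} takes the form:
\begin{equation*}
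Y_\tau=\mathbf{T}Y+R\, ,\qquad \mathbf{T}=\begin{pmatrix}0&T\\T&0\end{pmatrix}\, ,\qquad \Vert R\Vert\leq Ce^{-\tau}\Vert Y\Vert\, .
\end{equation*}
Where $Y\neq0$, set $\mathfrak{n}=\langle\mathbf{T}Y,Y\rangle/\Vert Y\Vert^2$. Since $\mathbf{T}$ is symmetric:
\begin{equation*}
\mathfrak{n}_\tau=\frac{2\Vert(\mathbf{T}-\mathfrak{n})Y\Vert^2+2\langle(\mathbf{T}-\mathfrak{n})Y,R\rangle}{\Vert Y\Vert^2}\geq-\frac{C^2}{2}e^{-2\tau}\, ,\qquad \partial_\tau\log\Vert Y\Vert\geq\mathfrak{n}-Ce^{-\tau}\, .
\end{equation*}
If $Y\neq0$ at some large $\tau$, then $\mathfrak{n}$ is bounded below from then on, so $Y$ remains non-zero and decays at most exponentially. This contradicts the vanishing of $a$ to infinite order. Hence $a\equiv0$ near $z=0$.

Smooth solutions of an analytic elliptic equation are analytic in the interior. Therefore $e^\Phi=\sqrt2\,(s+a_1)$ on the whole of $[0,\infty)\times X$, in the original coordinate $s$. Evaluating at $s=0$ shows that $\sigma$ is a constant multiple of $\sigma_0$.
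\end{proof}


\end{document}
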